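\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title[Automatic existence of common hypercyclic subspaces]{Automatic existence of common hypercyclic subspaces in spaces of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks[3]
\begin{document}
\begin{abstract}
We prove that every hypercyclic operator on the space of holomorphic functions on the unit disk has a hypercyclic subspace, and that any two commuting hypercyclic operators on this space have a common one. The first property characterizes the open Riemann surfaces with a Green function, and the second one fails without commutativity. More generally, if $\Omega$ is a bounded domain of $\C^d$, a $\sigma$-compact family of polynomials in $d+1$ commuting operators on $H(\Omega)$ has a common hypercyclic subspace as soon as it has a common hypercyclic vector. The method also answers a question of B\`es and Menet on the multiples of a convolution operator.
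\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a separable complex Fr\'echet space and let $L(X)$ be the space of continuous linear operators on $X$. A vector $x$ is \emph{hypercyclic} for $T\in L(X)$ if $\{T^nx:n\ge0\}$ is dense in $X$, and $T$ is hypercyclic if it has such a vector. A \emph{hypercyclic subspace} for $T$ is a closed infinite-dimensional subspace whose non-zero vectors are all hypercyclic. A vector or a subspace with this property for all the members of a family of operators is said to be \emph{common} to the family. General references are \cite{BayMat,GP}.

Every hypercyclic operator has a dense subspace made of hypercyclic vectors and of $0$ \cite{Bou,Her}, but Montes-Rodr\'iguez \cite{Mon} found hypercyclic operators without hypercyclic subspace. On Banach spaces the obstruction is spectral. The following theorem is due to Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez for weakly mixing operators and to Barbosa in general.

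\begin{theorem}[\cite{GLM,Bar}]
A hypercyclic operator on a complex Banach space has a hypercyclic subspace if and only if its essential spectrum meets the closed unit disk.
\end{theorem}

We are concerned with the space $H(\Omega)$ of holomorphic functions on a connected complex manifold $\Omega$, with the topology of locally uniform convergence. There, hypercyclic subspaces have been obtained one class of operators at a time: for composition operators \cite{BerMon}, for the derivative operator $D$ \cite{Shk}, for the other convolution operators on $H(\C)$ \cite{Pet,Men1}, and for certain weighted shifts \cite{Men1}. Families are harder to handle, since two operators with hypercyclic subspaces need not have a common one \cite{ABLP}. Sufficient conditions are given in \cite{ABLP,Bay,BesMen,Men3}. They were applied by B\`es and Menet \cite{BesMen} to the multiples of $P(D)$, where $P$ is a non-constant polynomial, and by Menet to the operators $D$ and $T_af=f(\cdot+a)$.

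\begin{theorem}[\cite{Men3}]\label{thmMenet}
The operators $\lambda D$ and $\mu T_a$, where $\lambda,\mu,a\in\C\setminus\{0\}$, have a common hypercyclic subspace in $H(\C)$.
\end{theorem}

In these results, the main task is to produce a closed infinite-dimensional subspace on which suitable iterates tend to $0$, and this is done with the help of the explicit form of the operators. We show that, for a large class of manifolds $\Omega$, nothing has to be known about the operators apart from their number and their commutation relations.

We need three definitions. Given $T_1,\dots,T_r\in L(X)$, let $\cA_n$ be the linear span of the products of at most $n$ of these operators, with $\cA_0=\C I$. The algebra $\cA=\bigcup_n\cA_n$ has \emph{growth $O(n^s)$} if $\dim\cA_n=O(n^s)$. For instance, $r$ commuting operators generate an algebra of growth $O(n^r)$.

We endow $L(X)$ with the topology of pointwise convergence. A family $\cT\subset L(X)$ is \emph{admissible} if it is a countable union of non-empty compact sets, each of which consists of commuting operators with a common hypercyclic vector. Any countable family of hypercyclic operators is admissible, and so is any $\sigma$-compact commutative family with a common hypercyclic vector.

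Finally, $\Omega$ is \emph{Greenian} if there are a plurisubharmonic function $G\le0$ on $\Omega$ and local coordinates $z$, centered at some point, such that $G-\log|z|$ is bounded near this point. For a Riemann surface, this means that $\Omega$ has a Green function. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $\Omega$ be a bounded domain of $\C^d$ or a Greenian Stein manifold of dimension $d$, and let $\cA\subset L(H(\Omega))$ be an algebra of growth $O(n^{d+1})$. Then every admissible family contained in $\cA$ has a common hypercyclic subspace. In particular:
\begin{enumerate}[\upshape(1)]
\item every hypercyclic operator on $H(\Omega)$ has a hypercyclic subspace;
\item any $d+1$ commuting hypercyclic operators on $H(\Omega)$ have a common hypercyclic subspace;
\item a $\sigma$-compact family of polynomials in $d+1$ commuting operators on $H(\Omega)$ has a common hypercyclic subspace if and only if it has a common hypercyclic vector.
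\end{enumerate}
\end{theorem}

To our knowledge, even (1) is new for the unit disk $\D$. The next two theorems show that neither the assumption on $\Omega$ nor the assumption on $\cA$ can be removed.

\begin{theorem}\label{thmGreen}
Let $\Omega$ be an open Riemann surface. Every hypercyclic operator on $H(\Omega)$ has a hypercyclic subspace if and only if $\Omega$ has a Green function. For a plane domain, this means that $\C\setminus\Omega$ has positive logarithmic capacity.
\end{theorem}

\begin{theorem}\label{thmpair}
There are two mixing operators on $H(\D)$ which have no common hypercyclic subspace.
\end{theorem}

Although $\C^d$ is not Greenian, a version of Theorem~\ref{mainthm} holds for entire functions. Let $\|f\|_r=\sup_{|z|\le r}|f(z)|$. We say that an operator $T$ on $H(\C^d)$ has \emph{finite propagation} if there is $c>0$ such that, for each $r>0$, we have $\|Tf\|_r\le C_r\|f\|_{r+c}$ for some constant $C_r$. These operators form an algebra which contains all convolution operators and all multiplication operators.

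\begin{theorem}\label{thmentire}
Let $\cA$ be an algebra of operators of finite propagation on $H(\C^d)$, of growth $O(n^s)$ for some $s<d+1$. Then every admissible family contained in $\cA$ has a common hypercyclic subspace.
\end{theorem}

It follows that the non-zero multiples of any non-scalar convolution operator on $H(\C)$ have a common hypercyclic subspace (Corollary~\ref{corconv}). This answers \cite[Question~4]{BesMen}. We do not recover the whole of Theorem~\ref{thmMenet}, since the translations do not lie in a finitely generated algebra.

In Section~\ref{seccrit}, we show that a common hypercyclic subspace exists unless the seminorms $p\circ S$, for a fixed $p$ and $S\in\cA$, control the whole topology up to finite-dimensional errors. In Section~\ref{secent}, we prove that such a control forces the metric entropy of the space to degenerate. The model for this step is the recurrence criterion of Nash-Williams \cite{NW}, with seminorms in place of finite subsets of a network and Kolmogorov's $\varepsilon$-entropy \cite{KT} in place of the conductance. In Section~\ref{sechol}, a Green function is used to rule out this degeneration. Section~\ref{secneg} contains the counterexamples.

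\section{A criterion for common hypercyclic subspaces}\label{seccrit}

From now on, $X$ is a separable infinite-dimensional complex Fr\'echet space with a continuous norm, and all seminorms are continuous. A subspace is \emph{cofinite} if it is closed and of finite codimension. For two seminorms, we write
\[q\preceq p\quad\text{if there is $C>0$ such that $q\le Cp$ on some cofinite subspace.}\]
This relation is transitive and compatible with finite maxima, and $q\preceq p$ implies $q\circ S\preceq p\circ S$ for each $S\in L(X)$. We will use the standard fact that if $X_0$ is a dense subspace and $E$ is cofinite, then $X_0\cap E$ is dense in $E$. By the Banach--Steinhaus theorem, a compact set $\cK\subset L(X)$ is equicontinuous, so that $(T,x)\mapsto T^kx$ is continuous on $\cK\times X$.

The first lemma is a variant of a result of Grivaux \cite{Gri} on countable families.

\begin{lemma}\label{lemdense}
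If $\cT$ is admissible, there is a dense subspace $X_0$ whose non-zero vectors are common hypercyclic vectors for $\cT$.
\end{lemma}
\begin{proof}
Let $\cK$ be one of the compact sets whose union is $\cT$, let $x$ be a common hypercyclic vector for $\cK$ and let $T_0\in\cK$. For each non-zero polynomial $P$, the operator $P(T_0)$ has dense range \cite{Bou,Her} and commutes with $\cK$. Hence the non-zero vectors of the dense subspace $Y=\C[T_0]x$ are common hypercyclic vectors for $\cK$.

Let $G_{\cK,n}$ be the set of $(x_1,\dots,x_n)\in X^n$ such that $\sum a_jx_j$ is a common hypercyclic vector for $\cK$ for every $a$ in the unit sphere of $\C^n$. It is dense because it contains the linearly independent $n$-tuples of $Y$. It is a $G_\delta$-set: for an open set $V$, the condition that for every $(T,a)$ some $T^k(\sum a_jx_j)$ lies in $V$ is open by compactness. Baire's theorem in $X^\N$ thus gives a dense sequence $(x_j)$ in $X$ such that $(x_1,\dots,x_n)\in G_{\cK,n}$ for all $n$ and all the countably many $\cK$. We let $X_0$ be its linear span.
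\end{proof}

Two ideas are borrowed in the next proof. The successive corrections of the first step were used by Menet for operators on $C^\infty(\mathbb R)$ \cite[Section~2.1]{Men2}. The choice of the return times by compactness, before the rest of the basic sequence is selected, is due to Barbosa \cite{Bar} for one operator on a Banach space.

\begin{theorem}\label{crit}
Let $\cT$ be an admissible family which is the union of a non-decreasing sequence of non-empty compact sets $\cK_l$. Suppose that for every $l$ and every seminorm $p$, there is a seminorm $q$ such that
\begin{equation}\label{eqcrit}
q\not\preceq\sup\{p\circ T^k:T\in\cK_l,\ 0\le k\le N\}\quad\text{for every $N\ge0$.}
\end{equation}
Then $\cT$ has a common hypercyclic subspace.
\end{theorem}
\begin{proof}
Let $(p_l)$ be an increasing sequence of norms defining the topology of $X$ and let $q_0=0$. For $l\ge1$, we define recursively $r_l=\max\{p_l,q_{l-1}\}$,
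\[s_{l,N}=\sup\{r_l\circ T^k:T\in\cK_l,\ 0\le k\le N\},\]
and a norm $q_l\ge r_l$ such that $q_l\not\preceq s_{l,N}$ for every $N$. The increasing sequence $(q_l)_{l\ge1}$ also defines the topology of $X$.

\smallskip
\emph{Step 1.} We claim that for all $J\ge1$, $N\ge0$, $\varepsilon>0$ and every cofinite subspace $E$, there is $u\in E$ such that
\begin{equation}\label{eqstack}
s_{l,N}(u)<\varepsilon q_l(u)\quad\text{for $1\le l\le J$.}
\end{equation}
Suppose that $u\in E$ satisfies these inequalities for $l<J$, with $u=0$ if $J=1$. For each $\eta>0$, there is $v\in E$ with $s_{J,N}(v)<\eta$ and $q_J(v)>1/\eta$. For $l<J$, both $s_{l,N}$ and $q_l$ are at most $s_{J,N}$, so $u+v$ still satisfies these inequalities when $\eta$ is small. Moreover, for small $\eta$,
\[s_{J,N}(u+v)\le s_{J,N}(u)+\eta<\varepsilon\big(1/\eta-q_J(u)\big)\le\varepsilon q_J(u+v).\]
The claim follows by induction on $J$.

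\smallskip
\emph{Step 2.} Let $X_0$ be given by Lemma~\ref{lemdense} and let $(y_j)$ be dense in $X$. We construct vectors $e_i\in X_0$ and integers $0=N_0\le N_1\le\cdots$ such that, with $F_i=\operatorname{span}\{e_1,\dots,e_i\}$ and $F_0=\{0\}$:
\begin{enumerate}[(a)]
\item $q_l(y)\le(1+2^{-i})q_l(y+ae_i)$ for all $l\le i$, $y\in F_{i-1}$ and $a\in\C$;
\item $s_{l,N_{i-1}}(e_i)<2^{-i}q_l(e_i)$ for all $l\le i$;
\item for every $T\in\cK_i$, every $y\in F_i$ with $1/i\le q_1(y)\le i$ and every $j\le i$, there is $k\le N_i$ such that $p_i(T^ky-y_j)<1/i$.
\end{enumerate}
By Mazur's lemma \cite[Lemma~10.39]{GP}, (a) holds for all $e_i$ in some cofinite subspace $E$. By Step~1, (b) holds on a non-empty open subset of $E$, in which we choose $e_i\in X_0$. The pairs $(T,y)$ in (c) form a compact set, and $y$ is hypercyclic for $T$ for each of them. This gives $N_i$.

\smallskip
\emph{Step 3.} The vectors $e_i$ are linearly independent by (a) and (b). Let $M$ be their closed linear span. By (a), the natural projections $P_m$ onto $F_m$ satisfy $q_l(P_mx)\le3q_l(x)$ on $\bigcup_iF_i$ whenever $m\ge l-1$. They therefore extend to $M$ with the same bounds, and $P_mx\to x$ for every $x\in M$. Each $x\in M$ can thus be written as $x=\sum a_ie_i$, where $q_l(a_ie_i)\le6q_l(x)$ for $i\ge l$.

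Let $x\in M\setminus\{0\}$, $T\in\cT$ and $j\ge1$, and let $l$ be any integer with $T\in\cK_l$. For large $m\ge\max\{j,l\}$, we have $1/m\le q_1(P_mx)\le m$. By (c), there is $k\le N_m$ with $p_l(T^kP_mx-y_j)<1/m$, and (b) gives
\[p_l\big(T^k(x-P_mx)\big)\le\sum_{i>m}s_{l,N_m}(a_ie_i)\le\sum_{i>m}2^{-i}q_l(a_ie_i)\le6\cdot2^{-m}q_l(x).\]
Letting $m\to\infty$, we obtain $\inf_kp_l(T^kx-y_j)=0$. As $j$ is arbitrary and $l$ is arbitrarily large, $x$ is hypercyclic for $T$.
\end{proof}

Let $\cA=\bigcup_n\cA_n$ be a finitely generated algebra of operators and $g(n)=\dim\cA_n$. We fix a basis $S_1=I,S_2,\dots$ of $\cA$ such that $S_1,\dots,S_{g(n)}$ is a basis of $\cA_n$ for each $n$. For a seminorm $p$, we let
\[p_{[n]}=\max_{i\le g(n)}p\circ S_i.\]
Then $p_{[0]}=p$, and $p_{[n]}\circ S$ is bounded by a multiple of $p_{[n+m]}$ for each $S\in\cA_m$. We say that $p$ is a \emph{generator} for $\cA$ if every seminorm $q$ satisfies $q\preceq p_{[n]}$ for some $n$. A seminorm larger than a generator is again a generator.

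\begin{cor}\label{corgen}
If $\cA$ has no generator, every admissible family contained in $\cA$ has a common hypercyclic subspace.
\end{cor}
\begin{proof}
The spaces $\cA_n$ are closed, so the family is a non-decreasing union of compact sets $\cK_l$, each contained in some $\cA_{n_l}$. The operators $T^k$ with $T\in\cK_l$ and $k\le N$ form a bounded subset of $\cA_{Nn_l}$. Hence the supremum in \eqref{eqcrit} is at most a multiple of $p_{[Nn_l]}$. Since $p$ is not a generator, Theorem~\ref{crit} applies.
\end{proof}

\section{Entropy and algebras of slow growth}\label{secent}

We fix an integer $d\ge1$. Given seminorms $p,q$, a cofinite subspace $E$ and $t>0$, let $H_E(t;q,p)$ be the logarithm of the least number of sets of $p$-diameter at most $e^{-t}$ which cover $\{x\in E:q(x)\le1\}$. It is $+\infty$ if there is no such finite cover, and it does not increase when $E$ is made smaller. We let
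\[h(q,p)=\inf_{E}\ \limsup_{t\to\infty}\frac{H_E(t;q,p)}{t^{d+1}}.\]
We say that $X$ has \emph{finite entropy} if for every $p$ there is $q$ with $h(q,p)<\infty$. The quantity $h$ behaves like a conductance: (iii) and (iv) below are the rules for conductors in parallel and in series.

\begin{lemma}\label{lemh}
Let $p,p',q,q',r$ be seminorms.
\begin{enumerate}[\upshape(i)]
\item If $q\preceq q'$ and $p'\preceq p$, then $h(q',p')\le h(q,p)$.
\item $h(q\circ S,p\circ S)\le h(q,p)$ for every $S\in L(X)$.
\item $h(q,\max\{p,p'\})\le h(q,p)+h(q,p')$.
\item If $h(r,q)\le a^{-d}$ and $h(q,p)\le b^{-d}$ with $a,b>0$, then $h(r,p)\le(a+b)^{-d}$.
\item If $h(q,p)<\infty$, then for each $\varepsilon>0$ we have $p\le\varepsilon q$ on some cofinite subspace.
\end{enumerate}
\end{lemma}
\begin{proof}
Finitely many cofinite subspaces can always be replaced by their intersection. For (i), if $q\le Cq'$ and $p'\le Cp$ on $E$ with $C\ge1$, then $H_E(t;q',p')\le H_E(t+2\log C;q,p)$. For (ii), we take the preimages under $S$ of $E$ and of the sets of a cover. For (iii), we intersect the sets of two covers.

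A subset of $E$ of $q$-diameter at most $e^{-s}$ lies in a translate of $e^{-s}\{x\in E:q(x)\le1\}$. Hence
\[H_E(s+s';r,p)\le H_E(s;r,q)+H_E(s';q,p).\]
With $s=at/(a+b)$ and $s'=bt/(a+b)$, we have
\[a^{-d}s^{d+1}+b^{-d}s'^{\,d+1}=(a+b)^{-d}t^{d+1},\]
which proves (iv).

In (v), there are a cofinite subspace $E$ and points $x_1,\dots,x_n$ such that each $x\in E$ with $q(x)\le1$ satisfies $p(x-x_i)\le\varepsilon/2$ for some $i$. We choose functionals with $|\varphi_i|\le p$ and $\varphi_i(x_i)=p(x_i)$. If such an $x$ is annihilated by all of them, then $p(x_i)=|\varphi_i(x_i-x)|\le\varepsilon/2$, and so $p(x)\le\varepsilon$.
\end{proof}

Lower bounds for $h$ come from inequalities of Bernstein type.

\begin{lemma}\label{lemlow}
Let $p$ be a norm, $q$ a seminorm and $\beta>1$. Suppose that for every large $n$, we have $q\le\beta^np$ on a subspace of dimension at least $n^d/d!$. Then
\[h(q,p)\ge\frac1{d!\,(2\log\beta)^d}.\]
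\end{lemma}
\begin{proof}
Let $E$ be cofinite and $t=2n\log\beta$. We have $q\le e^{t/2}p$ on a subspace $V\subset E$ of finite dimension at least $n^d/d!-\operatorname{codim}E$. In $V$, the unit ball of $q$ contains a $p$-ball of radius $e^{-t/2}$, while a set of $p$-diameter at most $e^{-t}$ lies in a $p$-ball of radius $e^{-t}$. Comparing volumes in real dimension $2\dim V$, we get $H_E(t;q,p)\ge t\dim V$. We divide by $t^{d+1}$ and let $n\to\infty$.
\end{proof}

The next proposition is the central step. A generator obeys a maximum principle: $p_{[n]}$ is controlled by the seminorms $p\circ S_i$ in a shell of fixed width around $\cA_n$. These shells then play the part of the disjoint cutsets in the criterion of Nash-Williams. For one operator, this maximum principle is close to an argument in \cite[Section~2]{Men1}.

\begin{prop}\label{propNW}
Suppose that $X$ has finite entropy and that a norm $p$ is a generator for $\cA$. Then there are $N\ge1$ and $C>0$ such that the numbers $\delta_j=g((j+1)N)-g(jN)$ are positive and
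\[h(p_{[mN]},p)\le C\Big(\sum_{j=0}^{m-1}\delta_j^{-1/d}\Big)^{-d}\quad\text{for every $m\ge1$.}\]
\end{prop}
\begin{proof}
We choose $q$ and $C$ with $h(q,p)<C<\infty$, and then $L\ge1$ with $q\preceq p_{[L]}$. By Lemma~\ref{lemh}(v), for each $\varepsilon>0$ we have $p\le\varepsilon p_{[L]}$ on a cofinite subspace.

Let $n\ge0$. We compose this inequality with $S_1,\dots,S_{g(n)}$ and take $\varepsilon$ small in terms of $n$. We obtain $p_{[n]}\le\frac12p_{[n+L]}$ on a cofinite subspace. At a non-zero vector of this subspace, the maximum which defines $p_{[n+L]}$ cannot be attained at an index $i\le g(n)$. Therefore $g(n+L)>g(n)$ and
\begin{equation}\label{eqmax}
p_{[n]}\preceq\max_{g(n)<i\le g(n+L)}p\circ S_i.
\end{equation}
For each index $i$ in \eqref{eqmax}, we have $q\circ S_i\preceq p_{[L]}\circ S_i\preceq p_{[n+2L]}$. By Lemma~\ref{lemh}(i) and (ii),
\[h(p_{[n+2L]},p\circ S_i)\le h(q\circ S_i,p\circ S_i)\le C.\]
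It then follows from \eqref{eqmax} and Lemma~\ref{lemh}(i) and (iii) that
\[h(p_{[n+2L]},p_{[n]})\le C\big(g(n+L)-g(n)\big).\]
With $N=2L$ and $n=jN$, this gives $\delta_j>0$ and $h(p_{[(j+1)N]},p_{[jN]})\le C\delta_j$. We conclude by applying Lemma~\ref{lemh}(iv) repeatedly.
\end{proof}

The sum in Proposition~\ref{propNW} will be estimated by Jensen's inequality: for $0\le m'<m$,
\begin{equation}\label{eqJensen}
\sum_{j=m'}^{m-1}\delta_j^{-1/d}\ge\Big(\frac{(m-m')^{d+1}}{g(mN)}\Big)^{1/d}.
\end{equation}

\begin{theorem}\label{thmabs}
Suppose that $X$ has finite entropy and that $\inf_qh(q,p_0)>0$ for some norm $p_0$. Then no algebra of growth $O(n^{d+1})$ in $L(X)$ has a generator.
\end{theorem}
\begin{proof}
Otherwise there is a generator $p\ge p_0$. By \eqref{eqJensen}, the sums $\sum_{j=m}^{2m-1}\delta_j^{-1/d}$ are bounded below by a positive constant, so the series $\sum\delta_j^{-1/d}$ diverges. Proposition~\ref{propNW} gives $h(p_{[mN]},p_0)\le h(p_{[mN]},p)\to0$, a contradiction.
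\end{proof}

\section{Common hypercyclic subspaces in $H(\Omega)$}\label{sechol}

Let $\Omega$ be a non-compact connected complex manifold of dimension $d$, which is either Stein or a domain of $\C^d$. For a compact set $K\subset\Omega$, we let $\|f\|_K=\sup_K|f|$. This is a norm when $K$ has non-empty interior. The upper bound for the entropy is classical \cite{KT}.

\begin{lemma}\label{lemup}
The space $H(\Omega)$ has finite entropy.
\end{lemma}
\begin{proof}
We cover a compact set $K$ by finitely many coordinate polydisks of radius $1/2$, chosen so that the concentric closed polydisks of radius $1$ lie in the charts. Let $L$ be the union of the latter. If $\|f\|_L\le1$, the Taylor coefficients of $f$ at the centers have modulus at most $1$. Hence, for some $n=O(t)$, the terms of degree larger than $n$ contribute at most $e^{-t}/4$ on the small polydisks.

We split the closed unit disk into $e^{O(t)}$ sets of diameter at most $2^{-d-1}e^{-t}$, and we classify the functions $f$ according to the sets which contain their $O(t^d)$ coefficients of degree at most $n$. There are $e^{O(t^{d+1})}$ classes. As $\sum_\alpha2^{-|\alpha|}=2^d$, each class has diameter at most $e^{-t}$ for $\|\cdot\|_K$.
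\end{proof}

We recall Bernstein's inequality for a polynomial $P$ of degree at most $n$ on $\C^d$:
\begin{equation}\label{eqBern}
\|P\|_R\le(R/r)^n\|P\|_r\qquad(0<r<R).
\end{equation}
These polynomials form a space of dimension $\binom{n+d}{d}\ge n^d/d!$. On a Greenian Stein manifold, we replace them by functions with prescribed jets. The relation between Green functions and the diametral dimension of $H(\Omega)$ has been studied by Aytuna \cite{Ayt}.

We use the following form of H\"ormander's theorem (see \cite[Chapter~5]{Dem}, applied to the anticanonical bundle with a metric of positive curvature). A Stein manifold carries a Hermitian metric and a smooth positive volume form $dV$ with the following property. If $\varphi\not\equiv-\infty$ is plurisubharmonic and $v$ is a $\bar\partial$-closed $(0,1)$-form with $\int|v|^2e^{-\varphi}dV<\infty$, then there is $u$ such that
\[\bar\partial u=v\quad\text{and}\quad\int|u|^2e^{-\varphi}dV\le\int|v|^2e^{-\varphi}dV.\]

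\begin{lemma}\label{lemGreen}
If $\Omega$ is a bounded domain of $\C^d$ or a Greenian Stein manifold, there is a compact set $K$ with non-empty interior such that $\inf_qh(q,\|\cdot\|_K)>0$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lemh}(i) and~\ref{lemlow}, it is enough to find $K$ and $\beta>1$ such that, for every compact set $L$ and every large $n$, we have $\|f\|_L\le\beta^n\|f\|_K$ on a subspace of dimension $\binom{n+d}d$. The point is that $\beta$ does not depend on $L$. For a bounded domain, this follows from \eqref{eqBern}, with $K$ a closed ball.

Let $\Omega$ be a Greenian Stein manifold. After rescaling the coordinates $z$, we may assume that the chart contains the closed unit polydisk $K$ and that $G-\log|z|$ is bounded on $K$. Let $\chi$ be a smooth function supported in the interior of $K$ and equal to $1$ near $z=0$. For $n\ge1$ and $|\alpha|\le n$, we apply H\"ormander's theorem with $\varphi=2(n+d)G$ and $v=z^\alpha\bar\partial\chi$. Since $G$ is bounded on the support of $\bar\partial\chi$, we obtain $u_\alpha$ with
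\[\bar\partial u_\alpha=z^\alpha\bar\partial\chi\quad\text{and}\quad\int|u_\alpha|^2e^{-2(n+d)G}dV\le\gamma^n,\]
where $\gamma\ge1$ depends neither on $n$ nor on $\alpha$.

Near $z=0$, the function $u_\alpha$ is holomorphic and $|u_\alpha|^2|z|^{-2(n+d)}$ is integrable, so $u_\alpha=O(|z|^{n+1})$. Thus $f_\alpha=\chi z^\alpha-u_\alpha$ belongs to $H(\Omega)$ and $f_\alpha=z^\alpha+O(|z|^{n+1})$. Since $G\le0$, we also have $\int|u_\alpha|^2dV\le\gamma^n$, and the mean value inequality gives $\|f_\alpha\|_L\le C_L\gamma^n$.

If $f=\sum_{|\alpha|\le n}c_\alpha f_\alpha$, the $c_\alpha$ are Taylor coefficients of $f$, so $|c_\alpha|\le\|f\|_K$. The functions $f_\alpha$ are therefore linearly independent, and for large $n$,
\[\|f\|_L\le C_L\binom{n+d}{d}\gamma^n\|f\|_K\le(2\gamma)^n\|f\|_K.\qedhere\]
\end{proof}

We can now prove the existence results.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
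By Lemma~\ref{lemup}, Lemma~\ref{lemGreen} and Theorem~\ref{thmabs}, the algebra $\cA$ has no generator, and Corollary~\ref{corgen} gives the common hypercyclic subspace. Assertions (1)--(3) follow because at most $d+1$ commuting operators generate an algebra of growth $O(n^{d+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmentire}]
By Corollary~\ref{corgen}, it suffices to show that $\cA$ has no generator. Otherwise $p=\|\cdot\|_r$ is a generator for some $r>0$. By finite propagation, there is $c>0$ such that $p_{[n]}\preceq\|\cdot\|_{r+cn}$ for every $n$. Lemma~\ref{lemh}(i), Lemma~\ref{lemlow} and \eqref{eqBern} give
\[h(p_{[mN]},p)\ge h(\|\cdot\|_{r+cmN},\|\cdot\|_r)\ge\frac1{d!\,\big(2\log(1+cmN/r)\big)^d}\]
for all $m,N\ge1$. On the other hand, for the integer $N$ of Proposition~\ref{propNW}, inequality \eqref{eqJensen} gives
\[h(p_{[mN]},p)\le C\,\frac{g(mN)}{m^{d+1}}=O(m^{s-d-1}).\]
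These estimates are incompatible for large $m$.
\end{proof}

\begin{cor}\label{corconv}
Let $\phi$ be a non-constant entire function of exponential type. The operators $\lambda D$ and $\mu\phi(D)$, where $\lambda,\mu\in\C\setminus\{0\}$, have a common hypercyclic subspace in $H(\C)$.
\end{cor}
\begin{proof}
The non-zero multiples of a non-scalar convolution operator on $H(\C)$ have a common hypercyclic vector \cite{Shk2}, so the family is admissible. Let $\cK_l$ be its part where $1/l\le|\lambda|,|\mu|\le l$. The algebra $\cA=\C[\phi(D)]$ has growth $O(n)$, and we have just seen that it has no generator. By Cauchy's inequalities, $\|D^kf\|_r\le k!\,\|f\|_{r+1}$. Hence, for $p=\|\cdot\|_r$, the supremum in \eqref{eqcrit} is at most a multiple of $(\|\cdot\|_{r+1})_{[N]}$, and Theorem~\ref{crit} applies.
\end{proof}

\begin{remark}
For $d=1$, the exponent $2$ in Theorem~\ref{thmabs} cannot be replaced by $3$. Indeed, a $\Z^3$-cover $\Omega$ of a compact Riemann surface has a Green function \cite{LS}. The deck transformations generate an algebra of composition operators of growth $O(n^3)$, and $\|\cdot\|_K$ is a generator as soon as the translates of the interior of $K$ cover $\Omega$. We do not know whether three commuting hypercyclic operators on $H(\D)$ always have a common hypercyclic subspace.
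\end{remark}

\section{Non-existence of hypercyclic subspaces}\label{secneg}

For a closed subspace $M$, we write $q\preceq_Mp$ if $q\preceq p$ holds for the restrictions to $M$. The first part of the next lemma is a variant of the gliding hump argument of \cite[Theorem~1.13]{Men1}.

\begin{lemma}\label{lemnec}
Let $M$ be a closed infinite-dimensional subspace of $X$.
\begin{enumerate}[\upshape(i)]
\item If $M$ is a hypercyclic subspace for $T$, then for every seminorm $p$ there is a seminorm $r$ such that $p\circ T^k\preceq_Mr$ for infinitely many $k$.
\item If $X$ has finite entropy, there is no seminorm $r$ such that $q\preceq_Mr$ for all seminorms $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(p_j)$ be an increasing sequence of norms defining the topology. If the conclusion fails, there are $k_0\ge1$ and integers $j(k)\to\infty$ such that $p\circ T^k\not\preceq_Mp_{j(k)}$ for $k\ge k_0$. We can then choose recursively $x_k\in M$ and functionals $\varphi_k$ with $|\varphi_k|\le p$ such that
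\begin{gather*}
p_{j(k)}(x_k)\le2^{-k},\qquad\varphi_i(T^ix_k)=0\quad(k_0\le i<k),\\
\varphi_k\big(T^k(x_{k_0}+\dots+x_k)\big)=p\big(T^k(x_{k_0}+\dots+x_k)\big)\ge k.
\end{gather*}
The vector $x=\sum x_k\in M$ satisfies $p(T^kx)\ge k$ for $k\ge k_0$. It is non-zero and not hypercyclic, a contradiction.

(ii) We may assume that $r$ is a norm. Let $h(q,r)<\infty$. If $q\le Cr$ on a cofinite subspace of $M$, then Lemma~\ref{lemh}(v) with $\varepsilon=1/(2C)$ gives $r\le r/2$ on a cofinite subspace of $M$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGreen}]
An open Riemann surface is Stein, so Theorem~\ref{mainthm} applies when $\Omega$ has a Green function. Otherwise, every subharmonic function on $\Omega$ which is bounded above is constant. By a theorem of Aytuna, Krone and Terzio\u glu (see \cite{AS}), a Stein manifold of dimension $d$ without non-constant plurisubharmonic functions bounded above satisfies $H(\Omega)\simeq H(\C^d)$. It is thus enough to find one hypercyclic operator on $H(\C)$ without hypercyclic subspace.

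Such operators exist among weighted shifts \cite{Men1}. For instance, $Tf(z)=f'(2z)$ is hypercyclic \cite{AM}. Let $p_j(f)=\sum|f_n|j^n$ for $f=\sum f_nz^n$. For $n\ge k$, we have $T^kz^n=c_{n,k}z^{n-k}$ with $c_{n,k}\ge2^{k(n-k)}$, so that $p_{2^k}\preceq p_1\circ T^k$. If $M$ were a hypercyclic subspace, Lemma~\ref{lemnec}(i) would give $r$ with $p_j\preceq_Mr$ for every $j$, contrary to Lemma~\ref{lemnec}(ii).
\end{proof}

It remains to prove Theorem~\ref{thmpair}. We build an operator on a sum of two copies of $H(\D)$ whose iterates, along any infinite set of times, control all the seminorms of the first component. The second operator is obtained by exchanging the components, as in the example of \cite{ABLP} on Hilbert space.

The topology of $H(\D)$ is given by the norms $|f|_\rho=\sum|f_n|e^{-\rho n}$, $\rho>0$. Let
\[J=\{(l,m,i)\in\Z^3:l\ge1,\ m\ge1,\ i\le l\},\qquad\alpha(l,m,i)=m\,4^l\,2^{-i},\]
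and let $Y$ be the Fr\'echet space of families $g=(g_\nu)_{\nu\in J}$ such that
\[|g|_\rho=\sum_{\nu\in J}|g_\nu|e^{-\rho\alpha(\nu)}<\infty\quad\text{for every $\rho>0$.}\]
The number of $\nu$ with $\alpha(\nu)\le t$ is $\sum_{l\ge1}\sum_{i\le l}\lfloor t2^i4^{-l}\rfloor$, which lies between $\lfloor t/2\rfloor$ and $2t$. The $n$-th smallest value of $\alpha$, counted with multiplicity, thus lies between $n/2$ and $2n$, and so $Y\simeq H(\D)$. We work on $X=H(\D)\oplus Y$, with the norms $|(f,g)|_\rho=|f|_\rho+|g|_\rho$. Separating even and odd coefficients shows that $X\simeq H(\D)$.

Let $B$ be the backward shift on $H(\D)$, given by $(Bf)_n=f_{n+1}$. We define $W(f,g)=(Bf,g')$, where
\[g'_{l,m,i}=g_{l,m,i-1}\quad(i\ne0),\qquad g'_{l,m,0}=f_{m4^l}+e^{-m^2}g_{l,m,-1}.\]
Since $|g'|_\rho\le|g|_{\rho/2}+\sum n|f_n|e^{-\rho n}$, the operator $W$ is continuous. It maps the dense subspace of finitely supported vectors onto itself, and each of these vectors is annihilated by a power of $W$. Hence $\bigcup_n(\ker W^n\cap\operatorname{ran}W^n)$ is dense. By \cite[Theorem~2.2]{BayMat}, this implies that $T=I+W$ is mixing.

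\begin{prop}\label{propobs}
For every infinite set $A\subset\N$ and every $\rho>0$, there is a finite set $F\subset A$ such that, as seminorms of $x=(f,g)\in X$,
\[|f|_\rho\preceq|x|_1+\max_{k\in F}|T^kx|_1.\]
\end{prop}
\begin{proof}
We fix $l\ge1$ with $\sigma:=2^{-l}<\rho$ and we let $b=4^l$. Let $\cQ$ be the set of polynomials $Q$ for which
\[s_Q(f):=\sum_{m\ge1}\big|(Q(B)f)_{mb}\big|e^{-\sigma mb}\]
is bounded by a multiple of $|x|_1+\max_{k\in F}|T^kx|_1$ for some finite set $F\subset A$. Since $s_{z^bQ}\le e^{\sigma b}s_Q$, the set $\cQ$ is a module over $\C[z^b]$.

Let $V$ be the linear span of the polynomials $(1+z)^k$, $k\in A$. We first show that
\begin{equation}\label{eqQ}
z^{l+1}Q\in V\quad\Longrightarrow\quad Q\in\cQ.
\end{equation}
In this case $W^{l+1}Q(W)$ is a linear combination of the operators $T^k$, $k\in A$. If $Q=\sum c_jz^j$, the coordinate of index $(l,m,l)$ of $W^{l+1}Q(W)x$ is
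\[(Q(B)f)_{mb}+e^{-m^2}\sum_jc_j\,g_{l,m,-1-j}.\]
We have $\alpha(l,m,l)=\sigma mb$. For fixed $l$ and $j$, the number $e^{-m^2}$ is at most a constant times $e^{-\alpha(l,m,-1-j)}=e^{-mb2^{j+1}}$. Summing over $m$, we obtain $s_Q(f)\le|W^{l+1}Q(W)x|_1+C|g|_1$, which proves \eqref{eqQ}.

We next show that $\cQ$ has full rank. Let $\zeta=e^{2\pi i/b}$. We choose $z_0$ such that the numbers $|1+\zeta^jz_0|$, $0\le j<b$, are pairwise distinct and different from $0$ and $1$. The sequences
\[k\mapsto(1+\zeta^jz_0)^k\quad(0\le j<b),\qquad k\mapsto\binom ki\quad(0\le i\le l)\]
have pairwise different orders of growth, so they are linearly independent on the infinite set $A$. In other words, the evaluations at the points $\zeta^jz_0$ and the Taylor coefficients of order at most $l$ at $0$ are independent functionals on $V$. By \eqref{eqQ}, there are thus $Q_0,\dots,Q_{b-1}\in\cQ$ such that $Q_i(\zeta^jz_0)$ equals $1$ if $i=j$ and $0$ otherwise.

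These polynomials are linearly independent over $\C[z^b]$. Indeed, in a non-trivial relation $\sum P_i(z^b)Q_i(z)=0$, we could assume that the $P_i$ do not all vanish at $z_0^b$, and evaluation at the points $\zeta^jz_0$ would give a contradiction. Since $\C[z]$ is a free module of rank $b$ over $\C[z^b]$, Cramer's rule yields a non-zero $R\in\C[z^b]$ such that $z^jR\in\cQ$ for $0\le j<b$. As
\[\sum_{n\ge b}\big|(R(B)f)_n\big|e^{-\sigma n}\le\sum_{j<b}s_{z^jR}(f),\]
we obtain $|R(B)f|_\sigma\preceq|x|_1+\max_{k\in F}|T^kx|_1$ for some finite set $F\subset A$.

Finally, we choose $\tau\in(\sigma,\rho)$ such that $R$ has no zero of modulus $e^\tau$. On the completion of $H(\D)$ for $|\cdot|_\tau$, the operator $B$ is similar to $e^\tau$ times the backward shift on $\ell^1$. Hence $R(B)$ is a Fredholm operator on this space, and
\[|f|_\rho\le|f|_\tau\preceq|R(B)f|_\tau\le|R(B)f|_\sigma.\qedhere\]
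\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpair}]
Let $M$ be any hypercyclic subspace for $T$. By Lemma~\ref{lemnec}(i), there are a seminorm $r\ge|\cdot|_1$ and an infinite set $A$ such that $|T^kx|_1\preceq_Mr(x)$ for $k\in A$. Proposition~\ref{propobs} then gives
\begin{equation}\label{eqfirst}
|f|_\rho\preceq_Mr(f,g)\quad\text{for every $\rho>0$.}
\end{equation}

Let $\Phi:Y\to H(\D)$ be an isomorphism and let $\Psi$ be the involution of $X$ given by $\Psi(f,g)=(\Phi g,\Phi^{-1}f)$. The operators $T$ and $\Psi T\Psi$ are mixing. If $M$ is a common hypercyclic subspace for them, then $\Psi(M)$ is also a hypercyclic subspace for $T$. Applying \eqref{eqfirst} to $\Psi(M)$, we find a seminorm $r'$ such that $|\Phi g|_\rho\preceq_Mr'(f,g)$ for every $\rho>0$. Together with \eqref{eqfirst} for $M$, this shows that every seminorm $q$ on $X$ satisfies $q\preceq_M\max\{r,r'\}$. Since $X\simeq H(\D)$ has finite entropy, this contradicts Lemma~\ref{lemnec}(ii).
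\end{proof}

\end{document}
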